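\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fru}{\mathfrak{u}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On dimension data and the heights of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

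\begin{abstract}
We give a short proof of Jun Yu's theorem that the dimension datum of a closed subgroup of a compact
Lie group determines its Lie algebra, up to exchanging $\fru(2m+1)$ with
$\mathfrak{sp}(m)\oplus\mathfrak{so}(2m+2)$. The proof compares two invariants: the sum of the positive
roots and the multiset of their heights. It needs neither the classification of sub-root systems of the
exceptional root systems nor the Larsen--Pink polynomials. The same two invariants also recover Yu's
classification of sub-root systems with equal characters.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group and $H$ a closed subgroup. Counting the $H$-fixed vectors in each
irreducible complex representation $V$ of $G$ gives a function \[\mathscr{D}_H(V)=\dim V^H,\] the
{\it dimension datum} of $H$. It appears in the study of monodromy groups, in Langlands' approach to
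functoriality \cite{Langlands}, and in the construction of isospectral manifolds \cite{AYY}. The basic
question is how much of $H$ it remembers.

Larsen and Pink \cite{LP} proved that connected semisimple subgroups with the same dimension datum are
isomorphic. An, Yu and Yu \cite{AYY} showed that semisimplicity is needed: $\U(2m+1)$ and
$\mathrm{Sp}(m)\times\mathrm{SO}(2m+2)$ embed in $\mathrm{SU}(4m+2)$ with the same dimension datum.
J.~Yu \cite[Theorem 1.1]{Yu} then proved that, for Lie algebras, these examples explain every
coincidence. By an {\it exchange} in a compact Lie algebra we mean the replacement of an ideal
isomorphic to $\fru(2m+1)$, $m\geq1$, by $\mathfrak{sp}(m)\oplus\mathfrak{so}(2m+2)$.

\begin{theorem}[Yu]\label{T:main}
Let $H,H'$ be closed subgroups, not necessarily connected, of a compact Lie group $G$, with
$\mathscr{D}_H=\mathscr{D}_{H'}$. Then one can make exchanges in $\Lie H$ and in $\Lie H'$, until no
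further exchange is possible, so that the resulting Lie algebras are isomorphic.
\end{theorem}

Some choice of ideals is unavoidable, even when $H=H'$. For example,
$\mathfrak{su}(3)\oplus\mathfrak{su}(5)\oplus\fru(1)$ allows only one exchange, and it can be made in
two ways.

The proof in \cite{Yu} reduces the theorem to comparing certain characters attached to sub-root systems
$\Phi$ of an irreducible root system $\Psi$. For classical $\Psi$, the characters are converted into
polynomials, and the comparison rests on determinant identities and on the primality results of
\cite{LP}. For exceptional $\Psi$, it rests on the classification of sub-root systems \cite{Oshima}, on
tables of nearly two hundred leading weights, and on further expansions when two of these coincide. The
later paper \cite{Yu2} uses the resulting classification as an input, and we know of no other proof.

We keep the reduction and replace the comparison. From the character we extract only the sum
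$2\delta_\Phi$ of the positive roots, up to conjugacy, and the multiset of {\it heights}
$(2\delta_\Phi,\alpha)$, $\alpha>0$. Both are additive over the components of $\Phi$, so components can
be recognized and removed, starting with the largest. For classical $\Psi$, each step solves two linear
equations in two unknowns. For exceptional $\Psi$ the heights alone suffice, because the rank is small.
We use only Weyl's integration and denominator formulas and the standard data on irreducible root
systems in the plates of \cite{Bourbaki}.

The reduction and the use of $2\delta_\Phi$ come from \cite{LP}, and we follow their form in
\cite[Sections 3 and 8]{Yu}; see also \cite{AYY}. The product formula from which we read the heights is a
classical specialization of the denominator formula. It appears in \cite[Section 9.3]{Yu}, where it serves
to test linear relations. What is new here is that its factors, together with $2\delta_\Phi$, settle the
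whole problem of equality.

Section \ref{S:reduction} gives the reduction, Section \ref{S:invariants} introduces the two invariants,
and Section \ref{S:proof} completes the proof of Theorem \ref{T:main}. The last two sections are
supplements. Section \ref{S:classification} recovers the classification of equal characters
\cite[Theorems 8.1 and 8.4]{Yu}. Only there do we quote a fact about conjugacy of sub-root systems.
Section \ref{S:linear} deduces the other theorem of Yu's introduction, on linear dependence. We do not
reprove his complete list of linear relations.

\smallskip

\noindent{\it Notation and conventions.}
\begin{enumerate}
\item Root systems may be non-reduced. A {\it sub-root system} is a subset stable under its own
reflections. The Weyl group of $\Psi$ is $W_\Psi$, and $\Aut(\Psi)$ is the group of linear automorphisms
of the span of $\Psi$ that preserve $\Psi$. For irreducible $\Psi$ it consists of isometries.
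\item For a reduced root system $\Phi$ we choose a positive system $\Phi^+$ and put
$2\delta_\Phi=\sum_{\alpha\in\Phi^+}\alpha$.
\item The element of a group ring that corresponds to a weight $\mu$ is written $[\mu]$.
\item Superscripts $S$ and $L$ indicate that a system consists of short or of long roots.
\end{enumerate}

\section{The Larsen--Pink reduction}\label{S:reduction}

For a reduced root system $\Phi$, the denominator formula reads
\begin{equation}\label{E:denominator}
\Delta_\Phi:=\prod_{\alpha\in\Phi^+}(1-[\alpha])=\sum_{w\in W_\Phi}\sgn(w)[\delta_\Phi-w\delta_\Phi].
\end{equation}
Multiplying by the complex conjugate gives the Weyl density
\begin{equation}\label{E:density}
|\Delta_\Phi|^2=\sum_{u,w\in W_\Phi}\sgn(uw)[u\delta_\Phi-w\delta_\Phi]=\sum_{u\in W_\Phi}u\Delta_\Phi.
\end{equation}
For a finite linear group $W\supset W_\Phi$, define the character
\[F_{\Phi,W}=\frac1{|W|}\sum_{\gamma\in W}\gamma\Delta_\Phi.\]
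It has constant term $1$ and does not depend on the choice of $\Phi^+$.

\begin{proposition}\label{P:reduction}
Suppose $\mathscr{D}_H=\mathscr{D}_{H'}$. Then $\Lie H$ and $\Lie H'$ have the same rank $r$. Their root
systems $\Phi,\Phi'$ are sub-root systems of a root system $\Psi$ of rank at most $r$, with
$F_{\Phi,\Aut(\Psi)}=F_{\Phi',\Aut(\Psi)}$.
\end{proposition}

\begin{proof}
Embed $G$ in $\U(N)$. Every character of $\U(N)$, and hence every continuous class function, has the
same mean over $H$ as over $H'$. Conjugating $H$ and $H'$ separately, we may assume that their identity
components have diagonal maximal tori $T$ and $T'$.

Consider class functions supported in an invariant neighborhood of $1$ that meets $H$ and $H'$ only in
their identity components. Weyl's integration formula shows that, for some $c,c'>0$,
\[c\sum_{\sigma\in S_N}\sigma_*\big(|\Delta_\Phi|^2\,dt\big)
=c'\sum_{\sigma\in S_N}\sigma_*\big(|\Delta_{\Phi'}|^2\,dt'\big)\]
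as measures near $1$ in the diagonal torus. Here $dt,dt'$ are the Haar measures of $T,T'$. Comparing
supports gives $\bigcup_\sigma\sigma\Lie T=\bigcup_\sigma\sigma\Lie T'$. A real vector space is not a
finite union of proper subspaces, so $T'=\sigma T$ for some $\sigma$. After one more conjugation, $T'=T$.
Now restrict the measures to $T$. A torus $\sigma T\neq T$ meets $T$ in a null set, so
\begin{equation}\label{E:onT}
c\sum_{\sigma T=T}\sigma|\Delta_\Phi|^2=c'\sum_{\sigma T=T}\sigma|\Delta_{\Phi'}|^2
\end{equation}
near $1$, and therefore on all of $T$ by analyticity.

Give $\Lambda=\Hom(T,\U(1))$ the inner product induced by the trace form. It is preserved by $W_\Phi$,
by $W_{\Phi'}$ and by the permutations in \eqref{E:onT}. Put
\[\Psi=\{0\neq\alpha\in\Lambda:\ 2(\lambda,\alpha)/(\alpha,\alpha)\in\bbZ
\text{ for all }\lambda\in\Lambda\}.\]
This set contains $\Phi$ and $\Phi'$. It is bounded, hence finite, because the vectors
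$2\alpha/(\alpha,\alpha)$ are non-zero elements of the dual lattice. It is stable under all isometries of
$\Lambda$, which include its own reflections. So $\Psi$ is a root system, and the permutations in
\eqref{E:onT} act on $\bbZ\Psi$ through $\Aut(\Psi)$. Average \eqref{E:onT} over $\Aut(\Psi)$. By
\eqref{E:density}, the two characters are proportional. Both have constant term $1$, so they are equal.
\end{proof}

\begin{lemma}\label{L:split}
Let $\Psi_1,\dots,\Psi_s$ be the irreducible components of $\Psi$. For reduced sub-root systems
$\Phi,\Phi'$, write $\Phi_i=\Phi\cap\Psi_i$ and $\Phi'_i=\Phi'\cap\Psi_i$. Then
$F_{\Phi,\Aut(\Psi)}=F_{\Phi',\Aut(\Psi)}$ if and only if, after moving $\Phi'$ by an element of
$\Aut(\Psi)$, we have $F_{\Phi_i,\Aut(\Psi_i)}=F_{\Phi'_i,\Aut(\Psi_i)}$ for all $i$.
\end{lemma}

\begin{proof}
The condition is sufficient because $\Delta_\Phi=\prod_i\Delta_{\Phi_i}$. For necessity, let
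$\Psi_1,\dots,\Psi_k$ be all the components of one isomorphism type, and identify them with $\Psi_1$.
Take an indeterminate $x_{\bar\mu}$ for each $\Aut(\Psi_1)$-orbit $\bar\mu$ in $\bbZ\Psi_1$. For
$\mu_i\in\bbZ\Psi_i$, send $[\mu_1+\dots+\mu_s]$ to $x_{\bar\mu_1}\cdots x_{\bar\mu_k}$ if $\mu_i=0$ for
all $i>k$, and to $0$ otherwise.

This linear map is $\Aut(\Psi)$-invariant. It sends $F_{\Phi,\Aut(\Psi)}$ to a product
$\ell_1\cdots\ell_k$ of linear forms, where $\ell_i$ records the total coefficient of
$F_{\Phi_i,\Aut(\Psi_i)}$ on each orbit and so determines that character. Each $\ell_i$ has coefficient
$1$ at $x_{\bar0}$. By unique factorization, $\Phi$ and $\Phi'$ give the same forms up to order. The
reordering is realized by an element of $\Aut(\Psi)$ that moves only $\Psi_1,\dots,\Psi_k$. Do this for
each type.
\end{proof}

\section{The leading term and the heights}\label{S:invariants}

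\begin{definition}
The {\it height} of $\alpha\in\Phi^+$ is $(2\delta_\Phi,\alpha)$. The {\it heights of $\Phi$} are these
numbers, counted with multiplicity.
\end{definition}

A simple root $\alpha_i$ has height $|\alpha_i|^2$, so $\sum n_i\alpha_i$ has height
$\sum n_i|\alpha_i|^2$. This is the usual height when all roots have length $1$. The heights of $\Phi$
are those of its components taken together.

\begin{lemma}\label{L:invariants}
Let $W\supset W_\Phi$ be a finite group of isometries. The longest weights occurring in $F_{\Phi,W}$ form
the orbit $W\cdot2\delta_\Phi$. Moreover, $F_{\Phi,W}$ determines the heights of $\Phi$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_\Phi$. We have $|\delta-w\delta|\leq|2\delta|$, with equality only for the unique
$w\in W_\Phi$ such that $w\delta=-\delta$. This proves the first statement.

Next, $|\delta-w\delta|^2=(2\delta,\delta-w\delta)$. Thus, on the terms of \eqref{E:denominator}, the
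$W$-invariant linear map $[\mu]\mapsto t^{|\mu|^2}$ agrees with the ring homomorphism
$[\mu]\mapsto t^{(2\delta,\mu)}$. It therefore sends $F_{\Phi,W}$ to
\[\prod_{\alpha\in\Phi^+}\big(1-t^{(2\delta,\alpha)}\big).\]
The lowest non-constant term gives the smallest height and its multiplicity. Divide by the corresponding
factors and repeat.
\end{proof}

\section{Equalities among dimension data}\label{S:proof}

\subsection{Classical root systems}

Let $\BC_n$ consist of the vectors $\pm e_i\pm e_j$ $(i\neq j)$, $\pm e_i$ and $\pm2e_i$, with the $e_i$
orthonormal. Let $W_n$ be the group of signed permutations. Up to $W_n$, a reduced sub-root system
$\Phi\subset\BC_n$ is a union of standard {\it blocks} on a partition of the coordinates: $\A_k$ on $k+1$
coordinates $(k\geq0)$, and $\B_m$, $\C_m$, $\D_{m+1}$ $(m\geq1)$. We distinguish blocks such as $\A_1$,
$\B_1$ and $\C_1$, although they are abstractly isomorphic.

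To see this, join $i$ to $j$ when $e_i-e_j$ or $e_i+e_j$ lies in $\Phi$. On a connected set of
coordinates, change signs along a spanning tree so that its edges give roots $e_i-e_j$. Then $W_\Phi$
contains all permutations of this set. So on this set $\Phi$ contains every $e_i-e_j$, and all or none of
each of the families $\pm(e_i+e_j)$, $\pm e_i$, $\pm2e_i$. The last two families exclude each other, and
either one forces the first.

\begin{proposition}\label{P:classical}
Let $\Phi,\Phi'\subset\BC_n$ be reduced sub-root systems with the same heights, and with
$2\delta_\Phi,2\delta_{\Phi'}$ conjugate under $W_n$. Replace every block $\A_{2m}$, $m\geq1$, by
$\C_m+\D_{m+1}$ on the same coordinates. Then the resulting systems are conjugate under $W_n$. In
particular, if $\Phi$ and $\Phi'$ have no blocks of type $\C$, they have the same blocks.
\end{proposition}

\begin{proof}
The {\it level} of a block is the largest coordinate $k$ of its weight $2\delta$. Its heights are then at
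most $2k$. For $k\geq1$, let $p$ be the number of coordinates of $2\delta$ equal to $\pm k$, and let $q$
be the number of roots of height $2k$.
\[\begin{array}{c|c|c|c}
\text{block}&2\delta&k&(p,q)\\ \hline
\A_k&(k,k-2,\dots,-k)&k&(2,1)\\
\B_m&(2m-1,\dots,3,1)&2m-1&(1,0)\\
\C_m&(2m,\dots,4,2)&2m&(1,1)\\
\D_{m+1}&(2m,\dots,2,0)&2m&(1,0)
\end{array}\]

The replacement preserves both invariants. For $2\delta$ this is visible in the table. The heights of
both $\A_{2m}$ and $\C_m+\D_{m+1}$ are the numbers $2(i\pm j)$ twice for $1\leq j<i\leq m$, together with
$2i$ twice and $4i$ once for $1\leq i\leq m$.

After the replacement, only two kinds of block remain at each positive level: $\A$ and $\B$ at odd
levels, $\C$ and $\D$ at even levels. Their vectors $(p,q)$ are linearly independent. Let $k\geq1$ be the
largest level present, which is the same for both systems. Blocks of lower level contribute no coordinate
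$\pm k$ and no height $2k$. So the two invariants determine how many blocks of each kind have level $k$.
Delete these blocks and their coordinates from both systems, and repeat. At the end, both systems consist
of the same number of blocks $\A_0$.

If there were no blocks of type $\C$ at the start, the new blocks $\C_m$ count the old blocks $\A_{2m}$.
This gives the last assertion.
\end{proof}

\subsection{Exceptional root systems}

We treat $\D_4$ here, since it has extra automorphisms.

\begin{proposition}\label{P:exceptional}
Let $\Psi$ be $\D_4$, $\E_6$, $\E_7$, $\E_8$, $\F_4$ or $\G_2$, and let $\Phi,\Phi'$ be sub-root systems
with the same heights. Cancel isometric components of $\Phi$ and $\Phi'$ in pairs. Then either nothing
remains, or $\Psi=\F_4$ and the remainders are $\A_2^S$ and $\A_1^L+2\A_1^S$.
\end{proposition}

\begin{proof}
Scale the shortest roots of $\Psi$ to length $1$. The largest height of an irreducible system is that of
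its highest root. The possible components and their largest heights are as follows.
\begin{itemize}
\item For simply laced $\Psi$, the components have rank at most $8$. The values are $k$ for $\A_k$,
$2k-3$ for $\D_k$ $(k\geq4)$, and $11,17,29$ for $\E_6,\E_7,\E_8$.
\item For $\Psi=\G_2$, the values for $\A_1^S,\A_2^S,\A_1^L,\A_2^L,\G_2$ are $1,2,3,6,9$.
\item For $\Psi=\F_4$, the roots of each length form a system $\D_4$, which contains no $\A_4$. The values
are
\[\begin{array}{cccccccccc}
\A_k^S\ (k\leq3)&\A_k^L\ (k\leq3)&\D_4^S&\D_4^L&\B_2&\B_3&\B_4&\C_3&\C_4&\F_4\\ \hline
k&2k&5&10&4&8&12&6&8&16.
\end{array}\]
\end{itemize}

We may assume that the cancellation has been made and that something remains. Then $\Phi=X+R$ and
$\Phi'=Y+R'$, where $X,Y$ are non-isometric components that attain the common largest height. By the
lists above, up to interchanging $\Phi$ and $\Phi'$, we are in one of the following cases. Note that
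$|\Phi^+|=|\Phi'^+|$.

(i) $(X,Y)$ is $(\A_7,\D_5)$, $(\D_7,\E_6)$, $(\C_4,\B_3)$ or $(\C_3,\A_3^L)$. The rank of $R'$ is at most
$3,2,1,1$ respectively, so $\Phi'$ has at most $20+6$, $36+3$, $9+1$, $6+1$ positive roots. But $X$ alone
has $28,42,16,9$, a contradiction.

(ii) $(X,Y)=(\A_5,\D_4)$. There are two roots of height $4$ in $\A_5$ and only one in $\D_4$. So $R'$ has
a root of height $4$, and must be $\A_4$ or $\D_4$. Then $|\Phi'^+|\geq12+10$, whereas
$|\Phi^+|\leq15+6$, a contradiction.

(iii) $(X,Y)=(\B_2,\A_2^L)$. The height $3$ occurs in $\B_2$ and not in $\A_2^L$, so it occurs in $R'$.
As $R'$ has rank at most $2$, this forces $R'=\B_2$, which would have been cancelled.

(iv) $(X,Y)=(\A_2^S,\A_1^L)$ in $\F_4$. Now every component is $\A_1^S$, $\A_1^L$ or $\A_2^S$, with
heights $\{1\}$, $\{2\}$ or $\{1,1,2\}$. Since no component is shared, $\Phi=r\A_2^S$ and
$\Phi'=r(\A_1^L+2\A_1^S)$ for some $r\geq1$. The rank of $\Phi'$ is at most $4$, so $r=1$.
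\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Apply Proposition \ref{P:reduction} and Lemmas \ref{L:split} and \ref{L:invariants}. In each component
$\Psi_i$, the systems $\Phi_i,\Phi'_i$ have the same heights, and their weights $2\delta$ are conjugate
under $\Aut(\Psi_i)$. Let $\frh_i,\frh'_i$ be the compact Lie algebras with root systems $\Phi_i,\Phi'_i$
and with rank equal to that of $\Psi_i$. Then
\[\Lie H\cong\mathfrak{z}\oplus\bigoplus_i\frh_i,\qquad \Lie H'\cong\mathfrak{z}\oplus\bigoplus_i\frh'_i\]
for the same abelian algebra $\mathfrak{z}$. We claim that exchanges make $\frh_i$ and $\frh'_i$
isomorphic.

If $\Psi_i$ is $\B_n$, $\C_n$, $\BC_n$, or $\D_n$ with $n\geq5$, then $\Aut(\Psi_i)=W_n$. The blocks
$\A_{2m}$, $\C_m$, $\D_{m+1}$ contribute the ideals $\fru(2m+1)$, $\mathfrak{sp}(m)$,
$\mathfrak{so}(2m+2)$. So the claim is Proposition \ref{P:classical}.

If $\Psi_i=\A_{n-1}$, its automorphisms are again induced by $W_n$. The last assertion of Proposition
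\ref{P:classical} gives $\frh_i\cong\frh'_i$.

In the remaining cases, apply Proposition \ref{P:exceptional}. Since $\frh_i$ and $\frh'_i$ have equal
rank, either they are isomorphic, or one has a summand $\fru(3)$ where the other has
$\mathfrak{su}(2)^3\cong\mathfrak{sp}(1)\oplus\mathfrak{so}(4)$. This proves the claim.

Once the two sums are isomorphic, continue with corresponding exchanges on both sides. Each exchange
lowers the dimension of the center, so the process stops.\qed

\section{Classification of equal characters}\label{S:classification}

Lemma \ref{L:split} reduces the classification to irreducible $\Psi$. In that case, the equivalence of
(1) and (3) below is \cite[Theorem 8.4]{Yu}. Condition (2) says that our two invariants are complete.

\begin{theorem}\label{T:classification}
For reduced sub-root systems $\Phi,\Phi'$ of an irreducible root system $\Psi$, the following are
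equivalent.
\begin{enumerate}
\item $F_{\Phi,\Aut(\Psi)}=F_{\Phi',\Aut(\Psi)}$.
\item $\Phi$ and $\Phi'$ have the same heights, and $2\delta_\Phi,2\delta_{\Phi'}$ are conjugate under
$\Aut(\Psi)$.
\item One of the following holds.
\begin{itemize}
\item $\Phi$ and $\Phi'$ are conjugate under $\Aut(\Psi)$.
\item $\Psi=\C_n$ or $\BC_n$, and they become conjugate when every block $\A_{2m}$, $m\geq1$, is replaced
by $\C_m+\D_{m+1}$.
\item $\Psi=\F_4$, and their types are $\{\A_2^S,\ \A_1^L+2\A_1^S\}$ or
$\{\A_1^L+\A_2^S,\ 2\A_1^L+2\A_1^S\}$.
\end{itemize}
\end{enumerate}
\end{theorem}

To pass from isometry to conjugacy we quote the following fact (\cite[Table 11]{Dynkin},
\cite[Section 10]{Oshima}). In $\D_4,\E_6,\E_7,\E_8,\F_4,\G_2$, isometric sub-root systems are conjugate
under $\Aut(\Psi)$, except for the types below, each of which forms exactly two classes:
\begin{align*}
\E_7:&\quad 3\A_1,\quad \A_3+\A_1,\quad \A_5,\quad 4\A_1,\quad \A_3+2\A_1,\quad \A_5+\A_1;\\
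\E_8:&\quad 4\A_1,\quad \A_3+2\A_1,\quad 2\A_3,\quad \A_5+\A_1,\quad \A_7.
\end{align*}

\begin{proof}
$(1)\Rightarrow(2)$ is Lemma \ref{L:invariants}.

$(2)\Rightarrow(3)$. For classical $\Psi\neq\D_4$, this is Proposition \ref{P:classical}. Otherwise use
Proposition \ref{P:exceptional}. In its second alternative, the cancelled part has rank at most $1$. It
is not $\A_1^S$, because no root of $\D_4$ is orthogonal to an $\A_2$. This gives the two pairs in $\F_4$.

It remains to show that $2\delta$ separates the two classes of each of the eleven types above. In the
coordinates of \cite{Bourbaki}, the roots of $\E_8$ and $\E_7$ with integer coordinates form
$\Sigma=\D_8$ and $\Sigma=\D_6+\{\pm(e_7-e_8)\}$ respectively. The other roots have coordinates
$\pm\frac12$ and lie in a single coset $\beta+\bbZ\Sigma$, with $2\beta\in\bbZ\Sigma$. Fill the first
eight, respectively six, coordinates with blocks $\A_k$, $k$ odd. In $\E_7$, optionally add
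$\pm(e_7-e_8)$. This produces all eleven types.

Let $\Phi$ be such a system, and obtain $\Phi'$ and its positive roots by changing the sign of the first
coordinate. On the blocks, the coordinates of $\delta_\Phi$ and $\delta_{\Phi'}$ lie in $\frac12+\bbZ$.
Hence both weights pair integrally with $\Sigma$. Their pairings with $\beta$ lie in $\frac12\bbZ$ and
differ by an element of $\frac12+\bbZ$. So exactly one of them pairs integrally with all of $\Psi$. Thus
$\Phi$ and $\Phi'$ represent the two classes, and their weights $2\delta$ are not conjugate.

$(3)\Rightarrow(1)$. This is the identity of \cite{AYY}, whose proof we recall. Take indeterminates
$x_k=x_{-k}$. For $\Phi\subset\BC_n$, let $P_\Phi$ be the image of $\Delta_\Phi$ under
$[\mu]\mapsto\prod_ix_{\mu_i}$, as in \cite{LP}. Monomials correspond to $W_n$-orbits, so $P_\Phi$
encodes $F_{\Phi,W_n}$. It is multiplicative over blocks. By \eqref{E:denominator},
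\begin{gather*}
P_{\A_{2m}}=\det(x_{i-j})_{-m\leq i,j\leq m},\qquad P_{\C_m}=\det(x_{i-j}-x_{i+j})_{1\leq i,j\leq m},\\
P_{\D_{m+1}}=\tfrac12\det(x_{i-j}+x_{i+j})_{0\leq i,j\leq m}.
\end{gather*}
The first matrix commutes with the reversal $i\mapsto-i$. Its determinants on the odd and on the even
vectors are the other two expressions. Hence
\begin{equation}\label{E:ACD}
P_{\A_{2m}}=P_{\C_m}P_{\D_{m+1}},
\end{equation}
which settles $\C_n$ and $\BC_n$. The two pairs in $\F_4$ arise from the case $m=1$ inside the sub-root
system $\C_4$, with $\A_0$ or $\C_1$ on the fourth coordinate. Averaging over $W_{\F_4}$ preserves the
equalities.
\end{proof}

\section{Linear relations among dimension data}\label{S:linear}

The following is \cite[Theorem 1.2]{Yu}. The argument is essentially Yu's, and needs only what has been
set up above.

\begin{theorem}[Yu]
Let $G$ be a connected compact Lie group with simple Lie algebra. If $G$ has type $\A_n$, then pairwise
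non-conjugate closed connected subgroups of full rank have linearly independent dimension data. If $G$
is not of type $\A_n$, $\B_2$, $\B_3$ or $\G_2$, this independence fails.
\end{theorem}

\begin{proof}
Up to conjugacy, these subgroups correspond to the closed sub-root systems $\Phi$ of the root system
$\Psi$ of $G$. By Weyl's integration formula and \eqref{E:density}, their dimension data satisfy the same
linear relations as the characters $F_{\Phi,W_\Psi}$.

In type $\A_n$, the coordinates of $2\delta_\Phi$ determine the blocks. So in a non-trivial relation a
longest weight $2\delta_\Phi$ could not cancel, by Lemma \ref{L:invariants}.

For the second statement, we have $P_{\A_0}=x_0$, $P_{\A_1}=x_0^2-x_1^2$, $P_{\C_1}=x_0-x_2$ and
$P_{\D_2}=x_0^2+x_0x_2-2x_1^2$. Thus $2P_{\A_1}=P_{\A_0}P_{\C_1}+P_{\D_2}$. Multiply by $P_{\C_1}$ or by
$P_{\D_2}$ and use \eqref{E:ACD}. This gives
\[2F_{\A_1+\C_1,W_3}=F_{2\C_1,W_3}+F_{\A_2,W_3},\qquad 2F_{\A_1+\D_2,W_4}=F_{\A_2,W_4}+F_{2\D_2,W_4},\]
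which are relations among non-isomorphic closed sub-root systems of $\C_3$ and of $\D_4$. Each system in
the second relation is stable under a sign change of one coordinate, so $W_4$ may be replaced by
$W_{\D_4}$. Every remaining $\Psi$ contains a closed $\C_3$ or $\D_4$, and we average the corresponding
relation over $W_\Psi$.
\end{proof}

\end{document}
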